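\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\bC{\mathbb C}
\def\bR{\mathbb R}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fg{\mathfrak g}
\def\fn{\mathfrak n}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cV{\mathcal V}
\def\cZ{\mathcal Z}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}

\title[A Vanishing Theorem for Root Ideals and Hessenberg Varieties]{A Kodaira-Type Vanishing Theorem for Root Ideals and Hessenberg Varieties}
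\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex simple group and $\fa$ a subspace of its Lie algebra which is stable under a Borel subgroup $B$. In types $G_2$, $F_4$ and $E_6$, we prove that the line bundle of every regular dominant weight $\lambda$ has no higher cohomology over $G\times^B\fa$, or over any regular Hessenberg variety. In all types we prove the same under the assumption that $\lambda-2\rho$ is dominant, a condition which depends on neither $\fa$ nor the rank. When $\lambda-3\rho$ is dominant, the sections are moreover generated by those coming from $G/B$. The results are applied to positivity and monotonicity of generalised Kostka--Foulkes polynomials, and to vector bundles over the cotangent bundles of partial flag varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many polynomials in representation theory are defined as alternating sums, and have nonnegative coefficients because they are Euler characteristics of line bundles with no higher cohomology. The usual source of such vanishing is Kodaira's theorem, together with its relative form due to Grauert and Riemenschneider. These theorems measure positivity against the canonical bundle. For many of the varieties which arise in Lie theory, however, the canonical bundle has large positive degree on some curves, and an ample line bundle need not be covered. The goal of this paper is to prove a vanishing theorem, for two such families of varieties, whose hypothesis makes no reference to the canonical bundle.

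Our first family comes from the root ideals of a complex simple group $G$. These are the subspaces $\fa$ of the nilradical $\fn$ of a Borel subalgebra which are stable under the Borel subgroup $B$. Each defines a subbundle $Y_\fa=G\times^B\fa$ of $T^*(G/B)$, and one asks for which dominant weights $\lambda$ the line bundle $\cL_\lambda$ has no higher cohomology over $Y_\fa$. Following work of Hesselink \cite{Hes} and of Andersen and Jantzen \cite{AJ}, Broer proved vanishing for all dominant weights when $\fa=\fn$ \cite{Br93}, and for all dominant characters of a parabolic subgroup when $\fa$ is its nilradical \cite{Br94}. In type $A$, vanishing for all dominant weights was conjectured by Broer for nilradicals (see \cite[Conjecture 5]{SW}), and by Chen and Haiman for all root ideals \cite{Chen}. Hague proved the first conjecture for regular weights \cite{Hague}, and Kato proved both in full \cite{Kato}.

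For an arbitrary root ideal in an arbitrary type, the best published result known to us is due to Panyushev \cite[Theorem 3.1]{Pan}, and is deduced from the Grauert--Riemenschneider theorem. Writing $\s(\Psi)$ for the sum of the roots of $\fa$, it gives vanishing when $\lambda+\rho-\s(\Psi)$ is dominant. (There are refinements when $Y_\fa\to\fg$ is generically finite, and when $\lambda$ is a character of a parabolic subgroup normalising $\fa$.) The coordinates of $\lambda$ needed here can be as large as the Coxeter number suggests. For example, for the nilradical in $E_8$ whose Levi factor has type $E_7$, the condition requires $\langle\lambda,\a_8^\vee\rangle\geq 28$.

Our second family is that of the regular Hessenberg varieties in $G/B$ \cite{DPS}. Abe, Fujita and Zeng showed, in all types, that their structure sheaves have no higher cohomology \cite{AFZ}. Brosnan, Hong and Lee proved vanishing for all dominant weights over the regular semisimple Hessenberg varieties of type $A$ \cite{BHL}. Recently, Ghosh and Saha \cite[\S4.4]{GS} asked a related question about weights: if $k$ distinct non-simple positive roots are subtracted from a regular dominant weight of type $A$, is the result either singular or of index less than $k$? They note that the corresponding statement fails in types $G_2$ and $F_4$.

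We treat the two families together. Say that $\lambda$ has \emph{depth at least $c$} if $\lambda-c\rho$ is dominant, so that depth at least $1$ means that $\cL_\lambda$ is ample over $G/B$. Our main result is the following (see Theorem \ref{thm:main} and Corollary \ref{cor:Hess} in the text).

\begin{theorem}\label{thm:intro}
Let $Z$ be either $G\times^B\fa$, for a $B$-stable subspace $\fa\subseteq\fg$, or a regular Hessenberg variety. Then
\begin{align*}
H^i(Z,\cL_\lambda)=0, && \text{for all } i>0,
\end{align*}
in each of the following cases:
\begin{enumerate}
\item $G$ is of type $G_2$, $F_4$ or $E_6$, and $\lambda$ has depth at least $1$;
\item $G$ is of any type, and $\lambda$ has depth at least $2$.
\end{enumerate}
If $\lambda$ has depth at least $3$, then $H^0(G/B,\cL_\lambda)$ generates $H^0(Z,\cL_\lambda)$, as a $\bC[\fg]$-module for the first family, and as a vector space for the second.
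\end{theorem}

This settles the vanishing problem for regular dominant weights in three exceptional types, and shows in every type that it suffices to pass to the square of an ample line bundle of $G/B$. It is not a complete solution: we prove nothing for dominant weights lying on a wall, and in the remaining types we do not reach weights having a coordinate equal to $1$.

We now describe the approach. Both families are zero loci of sections of homogeneous bundles, so that the Koszul resolution and the Bott--Borel--Weil theorem reduce vanishing to a question about weights. This reduction is standard. It goes back to \cite{Hes,AJ}, and is used for Hessenberg varieties in \cite{AFZ,GS}. Our contribution is the estimate which it requires: adding $k$ distinct roots to a weight as in Theorem \ref{thm:intro} produces a weight which is singular or of index at most $k$ (Theorem \ref{thm:index}). No computer calculation is used.

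\bigskip

The paper is organised as follows. In \S\ref{sec:prelim} we recall inversion sets, the Bott--Borel--Weil theorem, and a standard lemma on resolutions.

In \S\ref{sec:classical} we prove the estimate for the classical root systems. Here it follows from a comparison of inversions with displacement, a weighted and signed relative of the Diaconis--Graham inequality \cite{DG}.

In \S\ref{sec:exceptional} we treat the exceptional root systems by comparing two Euclidean norms. A sum of few distinct roots is short, because of the moment identities familiar from the theory of spherical designs \cite{DGS}. On the other hand, the sum of a large inversion set is long. In types $E_7$ and $E_8$ we deduce this from Welch's bound \cite{Welch} and a count of subsystems of type $A_2$.

In \S\ref{sec:vanishing} we prove the vanishing theorem. Finally, in \S\ref{sec:applications} we apply it to generalised Kostka--Foulkes polynomials, to cotangent bundles, and to Hessenberg varieties. In particular, we obtain Grantcharov's generation conjecture \cite{Gr} for weights of depth at least $3$.

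\section{Preliminaries}\label{sec:prelim}

Throughout, $G$ is a simply connected complex simple group with Lie algebra $\fg$, and $T\subseteq B$ are a maximal torus and a Borel subgroup.

\subsection{Root systems and inversion sets}

We write $\Phi$ for the root system, $\Phi^+$ for the roots of $B$, $\Pi$ for the simple roots, $W$ for the Weyl group, and $\rho$ for the half-sum of the positive roots. Simple roots are numbered as in \cite{Bou}, to whose tables we refer for the roots and the degrees of the basic invariants. The inner product is normalised so that long roots satisfy $\|\b\|^2=2$. For a set $S$ of roots, we denote
\[
\s(S):=\sum_{\b\in S}\b .
\]

The \emph{inversion set} of $w\in W$ is $N=\{\g\in\Phi^+\mid (w\rho,\g)<0\}$. We use the following standard properties, see \cite{Bou,Kos}.
\begin{enumerate}
\item[(I1)] A positive root which is a nonnegative combination of elements of $N$ lies in $N$. The same holds for $\Phi^+\setminus N$.
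\item[(I2)] We have $\s(N)=\rho-w\rho$, and hence $\|\s(N)\|^2=2(\rho,\s(N))=-2(w\rho,\s(N))$.
\item[(I3)] If $w=s_{i_1}\cdots s_{i_\ell}$ is reduced, then $N$ consists of the roots $\g_j=s_{i_1}\cdots s_{i_{j-1}}(\a_{i_j})$. Conversely, $\a_{i_j}=s_{\g_1}\cdots s_{\g_{j-1}}(\g_j)$.
\end{enumerate}

\subsection{Line bundles and admissible pairs}

For an integral weight $\nu$, let $\cL_\nu:=G\times^B\bC_{-\nu}$. We use the same symbol for its pullback to any scheme over $G/B$. The weight $\nu$ is \emph{singular} if $\nu+\rho$ is orthogonal to a root. Otherwise, its \emph{index} is the number of $\g\in\Phi^+$ with $(\nu+\rho,\g)<0$.

\begin{theorem}[Bott--Borel--Weil \cite{Bott}]\label{thm:BBW}
The group $H^i(G/B,\cL_\nu)$ is zero unless $\nu$ is non-singular of index $i$. If $\nu$ is dominant, then $H^0(G/B,\cL_\nu)$ is the dual $V_\nu^*$ of the irreducible module of highest weight $\nu$.
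\end{theorem}

The weights which occur in our Koszul resolutions are described by the following definition.

\begin{definition}\label{def:pair}
An \emph{admissible pair of depth $c$} is a pair $(\lambda,S)$, where $\lambda$ is an integral weight such that $\lambda-c\rho$ is dominant, and $S\subseteq\Phi$ is a set of roots such that $\lambda+\s(S)$ is non-singular. Its \emph{size} is $k:=\#S$, its \emph{inversion set} is
\[
N:=\{\g\in\Phi^+\mid(\lambda+\rho+\s(S),\g)<0\},
\]
and its \emph{index} is $\ell:=\#N$.
\end{definition}

The roots in $S$ may have either sign. Note that $\lambda+\rho+\s(S)=w(\rho+\mu)$ for a unique $w\in W$ and a unique dominant weight $\mu$, and that $N$ is the inversion set of $w$. The letters $k$, $\ell$ and $N$ keep these meanings whenever an admissible pair is given.

\subsection{Resolutions}

\begin{lemma}\label{lem:res}
Let $0\to\cK_n\to\cdots\to\cK_0\to\cF\to0$ be an exact sequence of sheaves, with $H^i(\cK_j)=0$ whenever $i>j$. Then $H^i(\cF)=0$, for all $i>0$. If in addition $H^j(\cK_j)=0$, for all $j\geq1$, then $H^0(\cK_0)\to H^0(\cF)$ is surjective.
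\end{lemma}

\begin{proof}
Split the sequence into short exact sequences $0\to\cZ_{j+1}\to\cK_j\to\cZ_j\to0$, with $\cZ_0=\cF$. Descending induction on $j$ gives $H^i(\cZ_j)=0$ for $i>j$. Under the additional hypothesis it gives the same for $i\geq j\geq 1$, and in particular $H^1(\cZ_1)=0$.
\end{proof}

\section{Admissible pairs for the classical root systems}\label{sec:classical}

In this section we bound the index of an admissible pair in types $A$, $B$, $C$ and $D$. In the standard coordinates every root has $\ell^1$-norm at most $2$, and this is the only property of $S$ that we use.

\subsection{Inversions and displacement}

Fix $e\in\{0,1\}$. The \emph{terms} of a vector $y\in\bR^n$ are the numbers $y_i-y_j$ and $y_i+y_j$, for $i<j$, together with the numbers $y_i$ if $e=1$. We write $\ell(y)$ for the number of negative terms.

\begin{lemma}\label{lem:displacement}
Let $x,y\in\bR^n$ satisfy
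\begin{align*}
x_i-x_{i+1}\geq3, && x_n\geq \tfrac32e, && \big||y_i|-|y_j|\big|\geq1 \quad(i\neq j), && |y_i|\geq\tfrac12e .
\end{align*}
Then $\sum_i|x_i-y_i|\geq2\ell(y)$. If moreover $x_i-x_{i+1}\geq4$ for all $i$, and $x_n\geq2e$, and $\ell(y)>0$, then the inequality is strict.
\end{lemma}

\begin{proof}
The hypotheses persist when the same coordinates are deleted from $x$ and $y$. By induction on $n$, it therefore suffices to find a non-empty set $I$ of indices such that
\begin{equation}\label{eq:step}
\sum_{i\in I}|x_i-y_i|\geq 2t,
\end{equation}
where $t$ is the number of negative terms involving an index of $I$.

Let $r_i$ be the number of indices $j$ with $|y_j|<|y_i|$. We have
\begin{align*}
x_i\geq3(n-i)+\tfrac32e, && |y_i|\geq r_i+\tfrac12e, && |y_j|-|y_i|\geq r_j-r_i \quad\text{if } r_j>r_i .
\end{align*}
A pair $i<j$ contributes one negative term if $|y_i|<|y_j|$. If $|y_i|>|y_j|$, it contributes two when $y_i<0$, and none when $y_i>0$. There are four cases.

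\emph{Case 1: $y_1<0$.} Take $I=\{1\}$. Then $t=n-1+r_1+e$. Since $r_1\leq n-1$,
\[
|x_1-y_1|\geq3(n-1)+r_1+2e\geq2t .
\]

In the other cases $y_1\geq0$, so that exactly $n-1-r_1$ negative terms involve the index $1$.

\emph{Case 2: $r_1=n-1$.} Take $I=\{1\}$, for which $t=0$.

\emph{Case 3: $y_j<-y_1$ for some $j$.} Let $j$ be the least such index, and take $I=\{1,j\}$. Every $i<j$ with $|y_i|>|y_j|$ has $y_i>0$, and so $r_j+(n-j)+e$ negative terms involve $j$. Writing $d=r_j-r_1\leq n-1$, we find $t=(n-1)+(n-j)+d+e-1$, while
\[
\sum_{i\in I}|x_i-y_i|\geq x_1+x_j+|y_j|-|y_1|\geq3(n-1)+3(n-j)+3e+d>2t .
\]

\emph{Case 4: $r_1<n-1$, and $y_i>0$ whenever $|y_i|>y_1$.} Let $j$ be the greatest index with $y_j>y_1$, and take $I=\{1,j\}$. Then $d=r_j-r_1\leq n-1-r_1\leq j-1$. The $n-1-r_j$ indices $i$ with $|y_i|>y_j$ all precede $j$, and so $(j-1)-(n-1-r_j)$ negative terms involve $j$. Hence $t=j-2+d$, while
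\[
\sum_{i\in I}|x_i-y_i|\geq (x_1-x_j)+(y_j-y_1)\geq3(j-1)+d>2t .
\]

Under the stronger hypotheses, \eqref{eq:step} is also strict in Case 1 whenever $t>0$. This gives the last assertion.
\end{proof}

\subsection{The index estimate}

\begin{proposition}\label{prop:classical}
Let $\Phi$ be of classical type. An admissible pair of depth $2$ satisfies $\ell\leq k$, and an admissible pair of depth $3$ with $k\geq1$ satisfies $\ell<k$.
\end{proposition}

\begin{proof}
Write $x=\lambda+\rho$ and $y=x+\s(S)$ in the standard coordinates, so that $\sum_i|x_i-y_i|\leq2k$. If the depth is $c$, then $x$ pairs with each simple coroot to give at least $c+1$, and $y$ pairs with each coroot to give a non-zero integer.

In types $B$ and $C$ we take $e=1$. In type $D$ we take $e=0$, and if $x_n<0$ we change the signs of both $x_n$ and $y_n$, which does not alter $\ell(y)$. In type $A$ we take $e=0$, and add one large constant to all the coordinates of $x$ and $y$, making them positive. In each case $\ell(y)=\ell$ and Lemma \ref{lem:displacement} applies, with its stronger hypotheses on $x$ when $c=3$.
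\end{proof}

\section{Admissible pairs for the exceptional root systems}\label{sec:exceptional}

In this section we compare $\|\s(S)\|$ with $\|\s(N)\|$. We begin with two general estimates, and then bound $\|\s(N)\|$ from below in each exceptional type.

\subsection{Two norm estimates}

\begin{lemma}\label{lem:lower}
For an admissible pair of depth $c$, it holds that
\[
\|\s(S)\|\geq\frac{c+2}{2}\,\|\s(N)\| .
\]
\end{lemma}

\begin{proof}
Write $\lambda+\rho+\s(S)=w(\rho+\mu)$, with $\mu$ dominant. For $\g\in N$ we have $(\lambda-c\rho,\g)\geq0$ and $(w\mu,\g)\leq0$. It follows from (I2) that
\[
-(\s(S),\s(N))\geq(c+1)(\rho,\s(N))-(w\rho,\s(N))=\frac{c+2}{2}\,\|\s(N)\|^2 .
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $S$ be a set of at most $m$ roots, and write $Q:=\|\s(S)\|^2$.
\begin{enumerate}
\item In every type, $Q\leq m(m+1)$.
\item In type $F_4$, we have $Q\leq9m$ and $Q^2\leq\frac{15}{2}m^3$.
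\item In type $E_6$, we have $Q\leq12m$ and $Q^2\leq9m^3$.
\item In types $E_7$ and $E_8$, we have $Q\leq\frac{11}{18}m^2+6m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement holds because distinct roots have inner product at most $1$.

For $p$ even, $u\mapsto\sum_{\b\in\Phi^+}(\b,u)^p$ is a $W$-invariant polynomial. The second basic invariant has degree $6$, $5$ and $8$ in types $F_4$, $E_6$ and $E_8$ respectively. For $p$ below this degree, the polynomial is therefore $C_p\|u\|^p$, for a constant $C_p$. Taking $u$ to be the unit vector in the direction of $\s(S)$, and applying H\"older's inequality to those $\b\in S$ with $(\b,u)>0$, we get
\[
\|\s(S)\|^p\leq C_p\,m^{p-1}.
\]
The constants are found by taking $u$ to be a long root. The number of positive roots $\b$ with $(\b,u)=\pm1$ is $14$, $20$ and $56$ respectively, and so $2^{p/2}C_p$ equals $2^p$ plus this number. Thus $(C_2,C_4)$ is $(9,\frac{15}2)$ in type $F_4$ and $(12,9)$ in type $E_6$, while $C_6=15$ in type $E_8$.

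In type $E_8$, and hence in its subsystem $E_7$, we now have
\[
Q^3\leq15m^5\leq\left(\tfrac{11}{12}m^2\right)\left(\tfrac{11}{12}m^2\right)(18m).
\]
The last statement follows from the inequality of arithmetic and geometric means.
\end{proof}

For $F_4$ and $E_6$ we use the following device. Given a function $f\colon\Phi^+\to\bR$ and a threshold $t$, let the \emph{cost} of a positive root $\g$ be $\max(t-f(\g),0)$ if $\g\notin N$, and $\max(f(\g)-t,0)$ if $\g\in N$. Writing $\delta_t$ for the total cost of all positive roots, we have the identity
\begin{equation}\label{eq:cost}
\sum_{\g\in N}f(\g)=t\ell-\sum_{\g\in\Phi^+}\max(t-f(\g),0)+\delta_t .
\end{equation}

\subsection{Types $G_2$ and $F_4$}

\begin{proposition}\label{prop:G2}
In type $G_2$, an admissible pair of depth $1$ satisfies $\ell\leq k$, and an admissible pair of depth $3$ with $k\geq1$ satisfies $\ell<k$.
\end{proposition}

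\begin{proof}
We may assume that $\ell\geq1$. The numbers $2(\rho,\g)$, for $\g\in\Phi^+$, are $\frac23,2,\frac83,\frac{10}3,4,6$. By (I2), for $\ell=1,\dots,6$, the number $\frac94\|\s(N)\|^2$ is at least
\[
\tfrac32,\quad6,\quad12,\quad\tfrac{39}2,\quad\tfrac{57}2,\quad42,
\]
respectively. In each case this exceeds $\ell(\ell-1)$, and so Lemmas \ref{lem:lower} and \ref{lem:upper}(1) exclude $k\leq\ell-1$. Since $\|\s(N)\|^2\geq\frac23\ell$, we also have $\frac{25}4\|\s(N)\|^2>\ell(\ell+1)$. This excludes $k\leq\ell$ in depth $3$.
\end{proof}

\begin{lemma}\label{lem:F4}
Let $N$ be an inversion set of type $F_4$, with $\ell$ elements. Then either $\|\s(N)\|^2\geq5\ell-15$, or $\ell=9$ and $\|\s(N)\|^2=28$.
\end{lemma}

\begin{proof}
Denote the root $\sum n_i\a_i$ by $n_1n_2n_3n_4$. We use \eqref{eq:cost} with $t=5$ and
\[
f(\g)=2(\rho,\g)=2n_1+2n_2+n_3+n_4 .
\]
The roots with $f<5$ are the following.
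\[
\begin{array}{c|cccc}
\g & 0010,\ 0001 & 1000,\ 0100,\ 0011 & 0110 & 1100,\ 0120,\ 0111\\ \hline
5-f(\g) & 4&3&2&1
\end{array}
\]
Hence $\|\s(N)\|^2=5\ell-22+\delta_5$, and we must show that $\delta_5\geq7$, with one exception. Let $K=\Pi\setminus N$. We use (I1) throughout.

If $K$ is empty, then $2342\in N$, at cost $11$. If $\#K\geq2$, then the roots of $K$ cost at least $7$, unless $K=\{\a_1,\a_2\}$. In that case they cost $6$, and $1100\notin N$ costs $1$.

If $K=\{\a_4\}$, then $\a_4$ costs $4$, and $1220\in N$ costs $3$.

If $K=\{\a_3\}$, then $\a_3$ costs $4$. Either $0011\notin N$, or $1122=1100+2\cdot0011\in N$, and each alternative costs $3$.

If $K=\{\a_2\}$, then $\a_2$ costs $3$. If none of $1100$, $0110$, $0120$, $0111$ lies in $N$, then these roots cost $5$. Otherwise $1121$ and $1122$ lie in $N$, and they cost $5$.

If $K=\{\a_1\}$, then $N$ contains the nine positive roots with $n_1=0$, on which $f$ has sum $28$. If $N$ contains any other root, then it contains $1342$ or $2342$, at cost at least $9$.
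\end{proof}

\begin{proposition}\label{prop:F4}
In type $F_4$, an admissible pair of depth $1$ satisfies $\ell\leq k$, and an admissible pair of depth $3$ with $k\geq1$ satisfies $\ell<k$.
\end{proposition}

\begin{proof}
Suppose that a pair of depth $1$ has $k\leq m:=\ell-1$. By Lemma \ref{lem:lower}, the number $Q=\|\s(S)\|^2$ satisfies $Q\geq\frac94\|\s(N)\|^2$. We show that this contradicts Lemma \ref{lem:upper}.

For $m=0,1,2,3$, the table above gives $\|\s(N)\|^2\geq1,2,4,6$ respectively, and so $Q>m(m+1)$. In the exceptional case of Lemma \ref{lem:F4} we have $m=8$ and $Q^2\geq63^2>\frac{15}2m^3$. Otherwise $Q\geq\frac{45}4(m-2)$. This exceeds $m(m+1)$ for $4\leq m\leq7$, it exceeds $(\frac{15}2m^3)^{1/2}$ for $8\leq m\leq10$, and it exceeds $9m$ for $m\geq11$.

Now let $(\lambda,S)$ have depth $3$, and choose $\b\in S$. Since $\langle\b,\a^\vee\rangle\geq-2$, for all $\a\in\Pi$, the pair $(\lambda+\b,S\setminus\{\b\})$ is admissible of depth $1$. It has the same index, and so $\ell\leq k-1$.
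\end{proof}

\subsection{Type $E_6$}

In the simply laced types, $(\rho,\g)$ is the height $\hgt(\g)$. Recall that the diagram $E_6$ is the chain $\a_1,\a_3,\a_4,\a_5,\a_6$, with $\a_2$ joined to $\a_4$.

\begin{lemma}\label{lem:E6}
Let $N$ be an inversion set of type $E_6$, with $\ell$ elements, and let $h=\sum_{\g\in N}\hgt(\g)$. Then either
\[
h\geq\max(3\ell-11,\,4\ell-24),
\]
or $(\ell,h)$ is one of $(15,35)$, $(11,21)$, $(7,9)$.
\end{lemma}

\begin{proof}
There are $6$, $5$ and $5$ roots of heights $1$, $2$ and $3$. Applied to $f=\hgt$, the identity \eqref{eq:cost} gives
\[
h=3\ell-17+\delta_3=4\ell-33+\delta_4 .
\]
We record costs for the two thresholds as pairs, and must find a total of at least $(6,9)$. Identify the roots of height $2$ with the edges of the diagram, and call an edge \emph{present} or \emph{missing} according as it lies in $N$ or not. A root of $K=\Pi\setminus N$ costs $(2,3)$, a missing edge costs $(1,2)$, and a root of $N$ of height $j\geq4$ costs $(j-3,j-4)$.

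If $\#K\geq3$, we are done. If $K$ is empty, then $N$ contains roots of heights $10$ and $11$, which suffices.

\emph{The case $\#K=2$.} We need a further $(2,3)$, and so may assume that at most one edge is missing. By (I1), no present edge joins the two vertices of $K$. Moreover, the sum of the vertices of a connected subdiagram lies in $N$, provided that its vertices in $K$ can be covered by disjoint present edges of the subdiagram.

Suppose first that $K$ is covered by two disjoint present edges. These avoid one of the three leaves, and so $N$ contains roots of heights $6$ and $5$, at cost $(5,3)$. If there is no such cover, then either a vertex of $K$ lies on no present edge, or each vertex of $K$ lies on exactly one present edge and these two edges meet. Recall that at most one edge is missing, and that no two leaves have a common neighbour. In both cases it follows that some edge is missing, that one vertex of $K$ is a leaf, and that the other lies on a present edge. Deleting this leaf gives a root of $N$ of height $5$. Together with the missing edge, it costs $(3,3)$.

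\emph{The case $K=\{\a\}$.} Here $N$ contains all the positive roots not involving $\a$. If it contains no others, then $(\ell,h)$ is $(20,60)$, which satisfies the inequality, or is one of the three listed pairs. Otherwise we need a further $(4,6)$. Every positive root involving $\a$ is a sum of roots in which $\a$ has coefficient $1$, and so by (I1) one such root lies in $N$. Adding simple roots other than $\a$, we see that the highest root with coefficient $1$ lies in $N$. Its height is $11$ for $\a=\a_1,\a_6$, and $10$ for $\a=\a_2$, which suffices.

For the remaining vertices, let $\tau=\a_4+\sum_{i}\a_i$, a root of height $7$. For $\a=\a_3$ the highest root with coefficient $1$ has height $8$, and costs $(5,4)$. Either the edge $\a_3+\a_4$ is missing, or $\tau\in N$, and each alternative suffices. The case $\a=\a_5$ is symmetric. For $\a=\a_4$ the highest root with coefficient $1$ has height $6$, and costs $(3,2)$. If two of the edges at $\a_4$ are missing, they cost $(2,4)$. Otherwise two are present, and $N$ contains both $\tau$ and $\sum_{i\neq1}\a_i$, which cost $(6,4)$.
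\end{proof}

\begin{proposition}\label{prop:E6}
In type $E_6$, an admissible pair of depth $1$ satisfies $\ell\leq k$.
\end{proposition}

\begin{proof}
Suppose that $k\leq m:=\ell-1$. By Lemma \ref{lem:lower} and (I2), the even integer $Q=\|\s(S)\|^2$ satisfies $Q\geq\frac92h$. Outside the three exceptional cases of Lemma \ref{lem:E6}, this gives the lower bounds for $Q$ in the following table. The upper bounds are those of Lemma \ref{lem:upper}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & m\leq4 & 5\leq m\leq7 & 8\leq m\leq12 & 13\leq m\leq15 & m\geq16\\ \hline
\text{lower} & \frac92(m+1) & \frac92(3m-8) & \frac92(3m-8) & 18(m-5) & 18(m-5)\\
\text{upper} & m(m+1) & m(m+1) & 3m^{3/2} & 3m^{3/2} & 12m
\end{array}
\]
In each column the lower bound is strictly the larger. (By convexity, for the bounded ranges it is enough to check the endpoints.)

In the exceptional cases we have $m=14,10,6$, and $Q\geq158,96,42$, respectively. The first two contradict $Q^2\leq9m^3$. In the third, equality holds in Lemma \ref{lem:upper}(1), so that $S$ consists of six roots with pairwise inner products $1$. Their Gram determinant is $7$. This is impossible, since a sublattice of finite index in the $E_6$ lattice has determinant divisible by $3$.
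\end{proof}

\subsection{Types $E_7$ and $E_8$}

For the two largest root systems we replace the case analysis by a general inequality.

\begin{definition}
Let $N$ be an inversion set in a simply laced root system. A subsystem of type $A_2$ is \emph{full} if it contains three roots of $N$, and \emph{broken} if it contains exactly two.
\end{definition}

\begin{lemma}\label{lem:Welch}
Let $N$ be an inversion set in a simply laced root system, with $\ell\geq1$ elements and $b$ broken subsystems. If $N$ spans a space of dimension $r$, then
\[
\|\s(N)\|^2\geq\frac{2\ell}{3}+\frac{4\ell^2}{3r}+\frac{4b}{3}.
\]
\end{lemma}

\begin{proof}
Two distinct non-orthogonal roots of $N$ lie in a unique subsystem of type $A_2$. In a full subsystem the three inner products are $1,1,-1$. In a broken subsystem the inner product is $1$, since otherwise the sum of the two roots would lie in $N$. With $a$ the number of full subsystems, it follows that
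\begin{align*}
\|\s(N)\|^2=2\ell+2a+2b, && F:=\sum_{\g,\g'\in N}(\g,\g')^2=4\ell+6a+2b .
\end{align*}
Hence $3\|\s(N)\|^2=2\ell+F+4b$. Now $F$ is the trace of the square of the symmetric operator $u\mapsto\sum_{\g\in N}(\g,u)\g$, which has rank $r$ and trace $2\ell$. This gives Welch's bound $F\geq4\ell^2/r$, and the result follows.
\end{proof}

In type $E_8$ the first two terms alone are slightly too small for our purpose. The next lemma supplies the difference.

\begin{lemma}\label{lem:broken}
Let $N$ be an inversion set of type $E_8$ which spans a space of dimension $8$, and has at most two broken subsystems. Then $N=\Phi^+$.
\end{lemma}

\begin{proof}
Let $U$ be the span of the broken subsystems, so that $\dim U\leq4$. Suppose that $\g\in N$ lies in no broken subsystem. Any other root of $N$ is then either orthogonal to $\g$, or lies in a full subsystem with it. Thus $s_\g$ preserves $N\cup-N$. It therefore permutes the broken subsystems and preserves $U$, which implies that $\g\in U\cup U^\perp$. The remaining roots of $N$ lie in $U$ by definition, and so $N\subseteq U\cup U^\perp$.

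It follows that the reflection in each root of $N$ preserves both $U$ and $U^\perp$. Since $N$ spans, every simple root occurs among the roots $\a_{i_j}$ of (I3), and hence lies in $U\cup U^\perp$. As the Dynkin diagram is connected and $\dim U<8$, we must have $U=0$.

There are thus no broken subsystems, and $s_\g$ preserves $N\cup-N$, for every $\g\in N$. Another application of (I3) shows that $\Pi\subseteq N$, as required.
\end{proof}

\begin{proposition}\label{prop:E8}
In types $E_7$ and $E_8$, an admissible pair of depth $2$ satisfies $\ell\leq k$. In types $E_6$, $E_7$ and $E_8$, an admissible pair of depth $3$ with $k\geq1$ satisfies $\ell<k$.
\end{proposition}

\begin{proof}
Suppose that a pair of depth $2$ has $k\leq m:=\ell-1$, and write $Q=\|\s(S)\|^2$. Since $r\leq 8$, Lemmas \ref{lem:lower} and \ref{lem:Welch} give
\begin{equation}\label{eq:E8}
Q\geq\frac{8\ell}3+\frac{16\ell^2}{3r}+\frac{16b}3\geq\frac23m^2+4m+\frac{10}3+\frac{16b}3 .
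\end{equation}
In particular $Q-m(m+1)\geq\frac13(10-m)(m+1)$, and so Lemma \ref{lem:upper}(1) implies that $m\geq10$. We now show that
\[
D:=Q-\tfrac{11}{18}m^2-6m
\]
is positive, contradicting Lemma \ref{lem:upper}(4). If $r\leq7$, then the first inequality of \eqref{eq:E8} gives
\[
D\geq\tfrac{19}{126}(m-6)^2-2>0 .
\]
If $b\geq3$, then the second gives
\[
D\geq\tfrac1{18}(m-18)^2+\tfrac43>0 .
\]
In the only remaining case, Lemma \ref{lem:broken} shows that $m=119$, and then $D\geq\frac1{18}m^2-2m>0$.

Finally, a pair of depth $3$ with $1\leq k\leq\ell$ would satisfy
\[
\ell(\ell+1)\geq Q\geq\frac{25}4\left(\frac{2\ell}3+\frac{\ell^2}6\right)>\ell(\ell+1),
\]
which is absurd.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}

In this section we pass from weights to cohomology. The following terminology lets us state the two cases of Theorem \ref{thm:intro} together.

\begin{definition}
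An integral weight is \emph{deep} if it has depth at least $2$, or if $G$ is of type $G_2$, $F_4$ or $E_6$ and it has depth at least $1$.
\end{definition}

\subsection{Exterior powers of homogeneous bundles}

Propositions \ref{prop:classical}, \ref{prop:G2}, \ref{prop:F4}, \ref{prop:E6} and \ref{prop:E8} combine to give the following theorem.

\begin{theorem}[Index estimate]\label{thm:index}
Let $\lambda$ be a deep weight, and $S$ a set of $k$ roots. Then $\lambda+\s(S)$ is singular or of index at most $k$. If $\lambda$ has depth at least $3$ and $k\geq1$, then $\lambda+\s(S)$ is singular or of index less than $k$.
\end{theorem}

\begin{corollary}\label{cor:exterior}
Let $\fa\subseteq\fg$ be a $B$-stable subspace, and denote $\cQ:=G\times^B(\fg/\fa)$. For any deep weight $\lambda$,
\begin{align*}
H^i\big(G/B,\Lambda^j\cQ^*\otimes\cL_\lambda\big)=0, && \text{whenever } i>j .
\end{align*}
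If $\lambda$ has depth at least $3$, then the same holds whenever $i=j\geq1$.
\end{corollary}

\begin{proof}
The non-zero weights of $\fg/\fa$ are roots, each of multiplicity one. Hence $\Lambda^j\cQ^*\otimes\cL_\lambda$ has a filtration whose quotients are line bundles $\cL_{\lambda+\s(S)}$, with $S$ a set of at most $j$ roots. The result now follows from Theorems \ref{thm:BBW} and \ref{thm:index}, noting that the index is zero when $S$ is empty.
\end{proof}

\subsection{Vanishing and generation}

The map $[g,x]\mapsto(gB,\Ad(g)x)$ identifies $Y_\fa=G\times^B\fa$ with a subbundle of $G/B\times\fg$. In particular, the cohomology groups of $\cL_\lambda$ over $Y_\fa$ are graded $G$-equivariant $\bC[\fg]$-modules.

\begin{theorem}[Vanishing and generation]\label{thm:main}
For any $B$-stable subspace $\fa\subseteq\fg$, and any deep weight $\lambda$,
\begin{align*}
H^i(Y_\fa,\cL_\lambda)=0, && \text{for all } i>0 .
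\end{align*}
If $\lambda$ has depth at least $3$, then the restriction map $\bC[\fg]\otimes V_\lambda^*\to H^0(Y_\fa,\cL_\lambda)$ is surjective.
\end{theorem}

\begin{proof}
Let $p\colon G/B\times\fg\to G/B$ be the projection. The subvariety $Y_\fa$ is the zero scheme of the tautological section of $p^*\cQ$, and its codimension is the rank of $\cQ$. The Koszul complex therefore resolves $\cL_\lambda|_{Y_\fa}$ by the sheaves $\cK_j=p^*(\Lambda^j\cQ^*\otimes\cL_\lambda)$. Since $\fg$ is affine,
\[
H^i(G/B\times\fg,\cK_j)\simeq\bC[\fg]\otimes H^i\big(G/B,\Lambda^j\cQ^*\otimes\cL_\lambda\big).
\]
Both statements now follow from Corollary \ref{cor:exterior} and Lemma \ref{lem:res}.
\end{proof}

\section{Root ideals, cotangent bundles and Hessenberg varieties}\label{sec:applications}

In this section we specialise to the two families of the introduction. We finish with an example showing the limits of the method.

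\subsection{Generalised Kostka--Foulkes polynomials}

Let $\fa$ be a root ideal, with set of roots $\Psi\subseteq\Phi^+$. Following \cite{Pan}, define polynomials $P_\Psi(\nu)$ in $q$ by
\[
\prod_{\b\in\Psi}(1-qe^\b)^{-1}=\sum_\nu P_\Psi(\nu)e^\nu .
\]
For a dominant weight $\mu$, the associated \emph{generalised Kostka--Foulkes polynomial} is
\[
m^\lambda_{\mu,\Psi}(q):=\sum_{w\in W}\det(w)\,P_\Psi\big(w(\mu+\rho)-\lambda-\rho\big).
\]
By \cite[\S3.4]{Pan}, this is the graded multiplicity of $V_\mu^*$ in $\sum_i(-1)^iH^i(Y_\fa,\cL_\lambda)$.

\begin{corollary}
Let $\lambda$ be deep and $\mu$ dominant.
\begin{enumerate}
\item For every root ideal, $m^\lambda_{\mu,\Psi}(q)$ has nonnegative coefficients.
\item If $\lambda$ has depth at least $3$, then for any two root ideals with $\Psi\subseteq\Psi'$, the difference $m^\lambda_{\mu,\Psi'}(q)-m^\lambda_{\mu,\Psi}(q)$ has nonnegative coefficients.
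\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, each polynomial is a graded multiplicity in $H^0$. In depth $3$, the surjection $\bC[\fg]\otimes V_\lambda^*\to H^0(Y_\fa,\cL_\lambda)$ factors through $H^0(Y_{\fa'},\cL_\lambda)$, which gives the second statement.
\end{proof}

\subsection{Cotangent bundles of partial flag varieties}

Let $P\supseteq B$ be a parabolic subgroup. For a dominant weight $\lambda$, let $\cV_\lambda$ be the pullback to $T^*(G/P)$ of the direct image of $\cL_\lambda$ under $G/B\to G/P$. Its fibre is dual to the irreducible module of highest weight $\lambda$ for the Levi factor of $P$.

Grantcharov proved in type $A$ that the sections of $\cV_\lambda$ are generated by $V_\lambda^*$ over $\bC[\fg]$ \cite{Gr}. He conjectured the same in all types, provided that the moment map of $T^*(G/P)$ is birational onto a normal variety. For weights of depth at least $3$, no assumption on $P$ is needed.

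\begin{corollary}
For every parabolic subgroup $P$ and every deep weight $\lambda$, the bundle $\cV_\lambda$ has no higher cohomology. If $\lambda$ has depth at least $3$, then $\bC[\fg]\otimes V_\lambda^*\to H^0(T^*(G/P),\cV_\lambda)$ is surjective.
\end{corollary}

\begin{proof}
Take $\fa$ to be the nilradical of the Lie algebra of $P$. Then $Y_\fa\to T^*(G/P)$ is the base change of $G/B\to G/P$. Applying Theorem \ref{thm:BBW} to the fibres, we see that $\cL_\lambda$ has direct image $\cV_\lambda$ and no higher direct images. The result now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{Hessenberg varieties}

Let $\fa$ now be a \emph{Hessenberg space}, that is, a $B$-stable subspace of $\fg$ containing the Lie algebra $\fb$ of $B$. For $x\in\fg$, the \emph{Hessenberg variety}
\[
X(x,\fa):=\{gB\in G/B\mid\Ad(g^{-1})x\in\fa\}
\]
is taken with its scheme structure as the zero locus of the section of $\cQ$ defined by $x$. It is called \emph{regular} if $x$ is a regular element, and it then has the expected dimension $\dim(\fa/\fb)$ \cite{DPS,Pre}. We write $\Psi$ for the set of positive roots $\b$ such that $-\b$ is not a root of $\fa$.

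\begin{corollary}\label{cor:Hess}
Let $X=X(x,\fa)$ have the expected dimension, and let $\lambda$ be deep. Then $H^i(X,\cL_\lambda)=0$, for all $i>0$, and
\[
\dim H^0(X,\cL_\lambda)=\sum_{S\subseteq\Psi}(-1)^{\#S}\prod_{\g\in\Phi^+}\frac{(\lambda+\rho-\s(S),\g)}{(\rho,\g)} .
\]
If $\lambda$ has depth at least $3$, then the restriction map $V_\lambda^*\to H^0(X,\cL_\lambda)$ is surjective.
\end{corollary}

\begin{proof}
Since $G/B$ is smooth and the codimension of $X$ is the rank of $\cQ$, the Koszul complex resolves $\cL_\lambda|_X$ by the bundles $\Lambda^j\cQ^*\otimes\cL_\lambda$. Vanishing and surjectivity follow from Corollary \ref{cor:exterior} and Lemma \ref{lem:res}. The formula is obtained by taking Euler characteristics and applying Weyl's dimension formula.
\end{proof}

Thus in types $G_2$, $F_4$ and $E_6$, for every ample line bundle $\cL$ over $G/B$ and every $n\geq1$, the dimension of $H^0(X,\cL^{\otimes n})$ is given by the Hilbert polynomial of $X$. In particular, it is the same for all regular elements $x$.

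\subsection{Weights of depth one in the remaining types}

The first statement of Theorem \ref{thm:index} does not hold in depth $1$ for all root systems, as the following example shows.

\begin{example}
Let $G=SL_{15}$ and $\lambda=\rho$. Let $S$ consist of the $27$ roots $\varepsilon_j-\varepsilon_i$ for which $(i,j)$ is congruent modulo $5$ to $(1,4)$, $(1,5)$ or $(2,5)$. Then $\s(S)$ is made up of three copies of $(-6,-3,0,3,6)$, and so
\[
\lambda+\rho+\s(S)=(8,9,10,11,12,\ -2,-1,0,1,2,\ -12,-11,-10,-9,-8).
\]
Hence $(\lambda,S)$ is an admissible pair of depth $1$, with size $27$ and index $30$.
\end{example}

Since vanishing does hold for the root ideals of type $A$ \cite{Kato}, a failure of the index estimate need not produce higher cohomology. Any uniform treatment of depth $1$ will have to take account of cancellation between the line bundles in the proof of Corollary \ref{cor:exterior}. Among the exceptional groups, this leaves the following question.

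\begin{question}
In types $E_7$ and $E_8$, do the vanishing statements of Theorem \ref{thm:intro} hold for every regular dominant weight?
\end{question}

\end{document}
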